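\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Coh}{coh}
\newcommand{\RHom}{\mathbf R\!\Hom}
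\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\D}{\mathbf D}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\fmod}{\text{-}\mathrm{mod}}
\newcommand{\bl}{^{\bullet}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cO}{\mathcal O}

\title[Formal fibers and bounded-below derived categories]
{Gorenstein Formal Fibers and the Bounded-Below Derived Category of Coherent Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a noetherian scheme. We determine when the functor
$\D^+(\Coh X)\to\D^+_{\coh}(X)$ is an equivalence. This happens if and only
if $X$ has finite dimension, its local rings have Gorenstein formal fibers,
and each of its integral closed subschemes has a nonempty Gorenstein open
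subset. Fullness alone forces these conditions, as does essential
surjectivity, and the theorem holds with arbitrary specialization-closed
supports. Thus the functor is an equivalence for every quasi-excellent scheme
of finite dimension. It is not an equivalence for any scheme of infinite
dimension, nor for certain local domains of dimension one. Over a local ring,
faithfulness is also equivalent to having Gorenstein formal fibers. Finally,
we answer a question of Positselski and Schn\"urer for self-injective Artin
algebras: the unbounded comparison functor is faithful if and only if the
algebra has finite representation type.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a noetherian scheme. One can derive the abelian category $\Coh X$,
or one can take complexes of quasi-coherent sheaves and require their
cohomology to be coherent. For bounded and bounded-above complexes the two
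constructions agree \cite[Proposition~2.2.2]{Ill71}. The proof starts in the
top degree and works downwards, so it says nothing about bounded-below
complexes. When is the functor
\[
 F^+:\D^+(\Coh X)\longrightarrow\D^+_{\coh}(X)
\]
an equivalence? In particular, when can every bounded-below complex with
finitely generated cohomology be replaced by a complex of finitely generated
modules?

Positselski--Schn\"urer obtained an equivalence for regular schemes of finite
dimension and for quasi-Frobenius rings \cite{PS21}. Zhu met the question
while studying generation in half-bounded derived categories \cite{Zhu26}.
That paper constructs representatives by finite modules over rings with a
dualizing complex, and for certain torsion complexes
\cite[Lemma~7.4 and Theorem~7.5]{Zhu26}. It also shows that $F^+$ is neither
full nor essentially surjective over one regular domain of infinite dimension
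\cite[Theorem~8.3 and Corollary~8.4]{Zhu26}.

Is infinite dimension the only obstruction? Is a dualizing complex needed?
Both questions have a negative answer, and the correct condition is the
following. For $x\in X$, let $Y$ be the closure of $x$ with its reduced
structure. We say that $x$ \emph{satisfies \textup{(G)}} if
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item $\dim Y<\infty$;
\item $Y$ has a nonempty Gorenstein open subscheme;
\item for every $y\in Y$, the generic formal fiber
$\widehat{\cO}_{Y,y}\otimes_{\cO_{Y,y}}k(x)$ is Gorenstein.
\end{enumerate}
Imposed at all points, (G2) and (G3) are Sharp's conditions for an acceptable
ring \cite{Sha77}, with universal catenarity omitted.

We allow supports throughout. For a specialization-closed $W\subseteq X$,
let $\Coh_WX$ be the category of coherent sheaves supported in $W$, and write
\[
 F^+_W:\D^+(\Coh_WX)\longrightarrow\D^+_{\coh,W}(X)
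\]
for the comparison functor.

\begin{maintheorem}\label{thm:A}
Let $X$ be a noetherian scheme and let $W\subseteq X$ be specialization
closed. The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $F^+_W$ is an equivalence.
\item $F^+_W$ is full.
\item Every object of $\D^+_{\coh,W}(X)$ is a direct summand, in $\D(X)$, of
a complex of coherent sheaves.
\item For every affine open $\Spec R\subseteq X$ and every
$\p\in W\cap\Spec R$, the domain $B=R/\p$ has a nonzero element $s$ such that,
for some integer $n$,
\[
 s\Ext^i_B(L,B)=0\qquad(i\geq n,\ L\text{ a finitely generated $B$-module}).
\]
\item Every point of $W$ satisfies \textup{(G)}.
\end{enumerate}
\end{maintheorem}

So $F^+$ is an equivalence for every quasi-excellent scheme of finite
dimension, whether or not it has a dualizing complex. We know of no earlier
proof of fullness even for singular varieties of positive dimension. In the
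other direction, Zhu's example reflects a general fact: $F^+$ is not an
equivalence for any noetherian scheme of infinite dimension. None of
(G1), (G2), (G3) can be dropped (Example~\ref{ex:three}).

To prove that (v) implies (i), we stratify $X$ and complete along the strata.
By a theorem of Lyu \cite{Lyu23}, the completed rings have dualizing
complexes. These complexes need not descend to $X$, but a vanishing statement
does: each coherent sheaf embeds in another by a map which kills all extension
classes of large degree (Proposition~\ref{prop:global-null}). It is essential
that the bound on the degree depends only on the support. We then replace the
terms of an injective resolution by coherent sheaves, one at a time, in a way
which also lifts morphisms.

The converse begins with the test objects of \cite[Theorem~8.3]{Zhu26}, which
attach a sequence of extension classes to one module. A representative by
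finite modules kills such a sequence by one monomorphism. There are two
difficulties. The monomorphism depends on the sequence, and it is a map over
$R$, whereas (iv) concerns $R/\p$. We remove the first using Bass's theorem
that chains of ideals are countable, and the second by splitting a truncation
of $\RHom_R(R/\p,-)$ at the generic point.

Over a local ring, each of the three defining properties of an equivalence
implies the other two.

\begin{maintheorem}\label{thm:B}
Let $R$ be a commutative noetherian local ring. The following are equivalent
for the functor $F^+:\D^+(R\fmod)\to\D^+_{\fg}(R)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $F^+$ is an equivalence.
\item $F^+$ is faithful.
\item $F^+$ is full.
\item $F^+$ is essentially surjective.
\item The fibers of $R\to\widehat R$ are Gorenstein.
\end{enumerate}
\end{maintheorem}

In particular, all of these properties fail over some local domain of
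dimension one.

What about faithfulness for unbounded complexes? Over a quasi-Frobenius ring
of infinite global dimension, the unbounded comparison functor is not full
\cite[Theorem~3.1]{PS21}. Positselski--Schn\"urer leave open whether it is
faithful, even for $\mathbb C[\varepsilon]/(\varepsilon^2)$. We settle this for
all quasi-Frobenius rings which are finite over their center.

\begin{maintheorem}\label{thm:C}
Let $\Lambda$ be a self-injective Artin algebra. The functor
$F:\D(\Lambda\fmod)\to\D(\Lambda)$ is faithful if and only if $\Lambda$ has
finite representation type.
\end{maintheorem}

Thus $F$ is faithful for $\mathbb C[\varepsilon]/(\varepsilon^2)$ and is not
faithful for $\mathbb C[x,y]/(x^2,y^2)$.

Condition (iv) of Theorem~\ref{thm:A} is a Gorenstein counterpart of the
nonvanishing of the cohomology annihilator of Iyengar--Takahashi \cite{IT16}.
Over a ring with a dualizing complex it was known: the annihilator of the
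modules $\Ext_R^{\dim R+1}(-,R)$ defines the non-Gorenstein locus, by
Dao--Kobayashi--Takahashi in the Cohen--Macaulay case \cite{DKT21} and by
Kimura in general \cite[Section~2]{Kim24}. Theorem~\ref{thm:A} says exactly
when it holds for all quotient domains of a ring. Nothing below depends on the
telescope-type conjecture of \cite{Zhu26}.

\section{Preliminaries}

Schemes are noetherian. Outside Section~\ref{sec:artin}, rings are commutative
and noetherian. A finite module is a finitely generated one, and a sheaf is a
quasi-coherent one. We put $\D(X)=\D(\Qcoh X)$; this is equivalent to the
category of complexes of $\cO_X$-modules with quasi-coherent cohomology
\cite[Tag~09T4]{Stacks}. Subscripts $\coh$, $\fg$ and $W$ are conditions on
cohomology. We write $\tau$ for canonical truncations, $\sigma$ for brutal
truncations, and $Z^i(I\bl)$ for cycles. Unadorned $\Hom$ is taken in the
derived category of all sheaves or modules.

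We use the following facts from \cite[Chapter~II, Section~7]{Har66}. Every
sheaf is the directed union of its coherent subsheaves, and a coherent subsheaf
of its restriction to an open set extends to a coherent subsheaf. Injective
sheaves restrict to injective sheaves on open sets. If $W$ is specialization
closed, the injective hull of a sheaf supported in $W$ is supported in $W$, and
each object of $\D^{\geq a}_W(X)$ is represented by a complex of injectives
supported in $W$ and zero below degree $a$. Finally, for
$T\bl\in\D^b_{\coh}(X)$, the functor $\Hom(T\bl,-)$ on sheaves commutes with
directed unions.

We need two standard exact sequences, both natural in $M$. For $T\bl\in\D(R)$
there is the Milnor sequence
\begin{equation}\label{eq:milnor}
 0\to\varprojlim\nolimits^1_j\Hom((\tau_{\leq j}T\bl)[1],M)\to\Hom(T\bl,M)
 \to\varprojlim\nolimits_j\Hom(\tau_{\leq j}T\bl,M)\to0.
\end{equation}
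For an open cover $U=U_1\cup U_2$ there is the Mayer--Vietoris sequence
\begin{equation}\label{eq:mv}
 \Hom_{U_1\cap U_2}(T\bl[1],M)\to\Hom_U(T\bl,M)\to
 \Hom_{U_1}(T\bl,M)\oplus\Hom_{U_2}(T\bl,M).
\end{equation}

A ring $S$ with a dualizing complex $\omega\bl$ has finite dimension, and
$\RHom_S(-,\omega\bl)$ is a duality on $\D^b_{\fg}(S)$
\cite[Tags~0A80 and~0A7C]{Stacks}. Complete local rings have dualizing
complexes, as do Gorenstein rings of finite dimension. We also use the
following theorem \cite[Theorem~5.1]{Lyu23}.

\begin{theorem}[Lyu]\label{thm:lyu}
Let $S$ be a noetherian ring which is $I$-adically complete. If $S/I$ has a
dualizing complex, then so does $S$.
\end{theorem}

\section{Replacing injectives by coherent sheaves}

Fix a specialization-closed $W\subseteq X$. In the affine case, the condition
below was shown to give essential surjectivity in \cite[Lemma~7.1]{Zhu26}. We
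show that it gives an equivalence. For this we work with chain maps, which
avoids any choice of homotopies in the limit.

\begin{condition}\label{cond:E}
For every $C\bl\in\D^{\geq0}_{\coh,W}(X)$ there are $N\in\Coh_WX$ and a
morphism $C\bl\to N$ in $\D(X)$ which is injective on $H^0$.
\end{condition}

\begin{lemma}\label{lem:one-step}
Assume Condition~\ref{cond:E}. Let $I\bl$ be a complex of injectives supported
in $W$, zero in negative degrees, with coherent cohomology. Let
$P\bl\subseteq I\bl$ be a subcomplex with coherent terms. The inclusion factors
into chain maps
\[
 P\bl\longrightarrow K\bl\longrightarrow I\bl,
\]
where the second map is a quasi-isomorphism, $K\bl$ is termwise supported in
$W$ and zero in negative degrees, $K^0$ is coherent, and $K^j$ is injective for
$j\geq1$.
\end{lemma}
\begin{proof}
Set $C\bl=I\bl/\sigma_{\geq1}P\bl$. Its cohomology is coherent, and
$H^0(C\bl)$ is the subsheaf $H=d^{-1}(P^1)$ of $I^0$, which contains $P^0$.
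Choose $C\bl\to N$ as in Condition~\ref{cond:E}. Represent it by a chain map to
an injective resolution $J\bl$ of $N$ supported in $W$, and let
$\varphi:I\bl\to J\bl$ be the composite. Then $\varphi(P^j)=0$ for $j\geq1$,
and $\varphi$ maps $H$ injectively into $N\subseteq J^0$.

Define a complex $G\bl$ by
\[
 \begin{aligned}
 G^0&=I^0\oplus N,& d(x,y)&=(dx,\varphi x-y),\\
 G^j&=I^j\oplus J^{j-1},& d(x,y)&=(dx,\varphi x-dy)\qquad(j\geq1).
 \end{aligned}
\]
The projection $G\bl\to I\bl$ is surjective with acyclic kernel. The inclusion
of $P\bl$ lifts to a chain map $\iota:P\bl\to G\bl$, given by
$p\mapsto(p,\varphi p)$ in degree zero and by $p\mapsto(p,0)$ in positive
degrees.

It remains to remove the summand $I^0$ without disturbing $\iota$. Consider
\[
 \theta:I^0\oplus P^1\longrightarrow G^1,\qquad
 \theta(x,p)=(dx+p,\varphi x).
\]
If $\theta(x,p)=0$, then $x$ is a section of $H$ with $\varphi x=0$. Hence
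$x=0$ and $p=0$, so $\theta$ is a monomorphism. As $I^0$ is injective, there is
$r:G^1\to I^0$ with $r\theta(x,p)=x$. The pair $(rd,r)$ is a surjective chain
map from $G\bl$ to the acyclic complex $I^0\xrightarrow{1}I^0$ in degrees
$0,1$. Let $K\bl$ be its kernel. Then $K\bl\to G\bl$ is a quasi-isomorphism.
Since $rd(x,0)=x$, we have $K^0\cong N$, and $K^1$ is a direct summand of the
injective sheaf $G^1$. Finally $r\iota(P^1)=0$, so $\iota$ lands in $K\bl$.
\end{proof}

\begin{proposition}\label{prop:factor}
Assume Condition~\ref{cond:E}. Let $I\bl$ be a complex of injectives supported
in $W$, zero below degree $a$, with coherent cohomology. Every chain map
$P\bl\to I\bl$ from a complex of coherent sheaves factors into chain maps
$P\bl\to Q\bl\to I\bl$, where $Q\bl$ is a complex in $\Coh_WX$, zero below $a$,
and $Q\bl\to I\bl$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
We may take $a=0$. We construct quasi-isomorphisms
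\[
 \cdots\longrightarrow I_2\bl\longrightarrow I_1\bl\longrightarrow I_0\bl=I\bl
\]
together with compatible chain maps $P\bl\to I_m\bl$. The terms of $I_m\bl$
will be supported in $W$, coherent in degrees $<m$ and injective in degrees
$\geq m$. The map $I_{m+1}\bl\to I_m\bl$ will be the identity in degrees $<m$.

Suppose that $I_m\bl$ is given. The sheaf $d(I_m^{m-1})$ is coherent, so
$\sigma_{\geq m}I_m\bl$ has coherent cohomology. Let
$P_m\bl\subseteq\sigma_{\geq m}I_m\bl$ be the sum of $d(I_m^{m-1})$, placed in
degree $m$, and the image of $\sigma_{\geq m}P\bl$. A shift of
Lemma~\ref{lem:one-step} gives $P_m\bl\to K\bl\to\sigma_{\geq m}I_m\bl$. Set
\[
 I_{m+1}\bl=(I_m^0\to\cdots\to I_m^{m-1}\to K^m\to K^{m+1}\to\cdots),
\]
where the new differential is $I_m^{m-1}\to P_m^m\to K^m$. This is a complex,
and the map from $P\bl$ lifts to it. Its map to $I_m\bl$ is the identity on
$\sigma_{<m}$ and a quasi-isomorphism on $\sigma_{\geq m}$, hence a
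quasi-isomorphism.

The tower is eventually constant in each degree. Its limit $Q\bl$ has terms in
$\Coh_WX$, and $Q\bl\to I_m\bl$ is bijective on $H^j$ for $j<m-1$. Therefore
$Q\bl\to I\bl$ is a quasi-isomorphism.
\end{proof}

\begin{corollary}\label{cor:E}
Assume Condition~\ref{cond:E}. Then $F_W^+$ is an equivalence. Moreover, if
$P\bl\in\D^+(\Coh X)$ and $M\bl\in\D^+(\Coh_WX)$, then every morphism
$P\bl\to M\bl$ in $\D(X)$ comes from $\D^+(\Coh X)$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:factor} with $P\bl=0$ gives essential surjectivity.
Choose an injective resolution $M\bl\to I\bl$ supported in $W$. A morphism
$P\bl\to M\bl$ is represented by a chain map $P\bl\to I\bl$. Applying the
proposition to $P\bl\oplus M\bl\to I\bl$ gives a roof
$P\bl\to Q\bl\leftarrow M\bl$ which represents it. This proves fullness and the
last assertion.

For faithfulness it is enough to consider a chain map $g:P\bl\to M\bl$ which
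vanishes in $\D(X)$. Its composite with $M\bl\to I\bl$ is null-homotopic, so
$M\bl\to I\bl$ extends to $\cone(g)$. Factor this extension through $Q\bl$. Then
$M\bl\to\cone(g)\to Q\bl$ is a quasi-isomorphism whose composite with $g$ is
null-homotopic. Hence $g=0$ in $\D^+(\Coh_WX)$.
\end{proof}

\section{Duality after completion}

\begin{definition}
A \emph{dualizing cover} of a closed subset $V\subseteq\Spec R$ is a flat
noetherian $R$-algebra $S$ such that $S$ has a dualizing complex and
$S\otimes_Rk(\p)$ is nonzero and Gorenstein for every $\p\in V$.
\end{definition}

\begin{lemma}\label{lem:cover}
If every point of a closed subset $V\subseteq\Spec R$ satisfies \textup{(G)},
then $V$ has a dualizing cover.
\end{lemma}
\begin{proof}
By (G2) and noetherian induction, $V$ is a finite union of sets
$V(\q_j)\cap D(f_j)$ with $\q_j\in V$ and $(R/\q_j)_{f_j}$ Gorenstein. These
rings have finite dimension by (G1). Let $S_j$ be the $\q_j$-adic completion of
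$R_{f_j}$. It is noetherian and flat over $R$, and it has a dualizing complex by
Theorem~\ref{thm:lyu}. The fibers of $S=\prod_jS_j$ over $V$ are nonzero.

Let $\fr\in\Spec S_j$ lie over $\p\in V$. Choose a maximal ideal
$\n\supseteq\fr$ of $S_j$, and let $\m$ be its contraction to $R$. Since $\n$
contains $\q_jS_j$, the local rings $(S_j)_\n$ and $R_\m$ have the same
completion. Thus
\[
 (S_j)_\n\otimes_Rk(\p)\longrightarrow\widehat{R_\m}\otimes_Rk(\p)
\]
is faithfully flat. The target is Gorenstein by (G3) at $\p$. So is the source
\cite[Theorem~23.4]{Mat86}, and hence the fiber of $S$ is Gorenstein at $\fr$.
\end{proof}

\begin{definition}
Let $U\subseteq X$ be open. A map $u:M\to N$ of coherent sheaves is
\emph{$n$-null on $U$} if
\[
 u_*:\Hom_U(T\bl,M|_U)\longrightarrow\Hom_U(T\bl,N|_U)
\]
is zero for every $T\bl\in\D^{\geq n}_{\coh}(U)$.
\end{definition}

The next lemma is the descent step. Its proof starts with a special case of
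Foxby's theorem on injective modules under flat base change \cite{Fox75}, and
it truncates a dual resolution as in \cite[Lemma~7.4]{Zhu26}.

\begin{lemma}\label{lem:affine-null}
Suppose that $V\subseteq\Spec R$ has a dualizing cover. There is an integer $n$
with the following property. If $E$ is an injective module supported in $V$ and
$M\subseteq E$ is finite, then there is a finite module $N$ with
$M\subseteq N\subseteq E$ such that $M\to N$ is $n$-null on $\Spec R$.
\end{lemma}
\begin{proof}
Let $S$ be a dualizing cover, put $d=\dim S$, and write $M_S=M\otimes_RS$.
Choose a dualizing complex $\omega\bl$ for $S$ consisting of injectives in
degrees $0,\dots,c$.

We first show that $E_S$ has injective dimension at most $d$ over $S$. Let
$\fr\in\Spec S$ lie over $\p$, and set $A=S_\fr/\p S_\fr$. By flatness,
\[
 \RHom_{S_\fr}(A,(E_S)_\fr)\simeq\Hom_{R_\p}(k(\p),E_\p)\otimes_{R_\p}S_\fr.
\]
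This is a free $A$-module. It is zero unless $\p\in V$, in which case $A$ is
Gorenstein of dimension at most $d$. Adjunction gives
$\Ext^i_{S_\fr}(k(\fr),(E_S)_\fr)=0$ for $i>d$. So the minimal injective
resolution of $E_S$ stops by degree $d$ \cite[Theorem~18.7]{Mat86}.

Represent $\RHom_S(M_S,\omega\bl)$ by a bounded-above complex $G\bl$ of finite
free modules. Biduality gives a triangle
\[
 \Hom_S\bl(\sigma_{<-d}G\bl,\omega\bl)\longrightarrow M_S\longrightarrow
 J\bl\longrightarrow,\qquad J\bl=\Hom_S\bl(\sigma_{\geq-d}G\bl,\omega\bl).
\]
The first term lies in $\D^{\geq d+1}(S)$, so it has no nonzero morphism to
$E_S$. Hence the inclusion $M_S\to E_S$ factors through $J\bl$. Here $J\bl$ is a
bounded complex of injectives, zero above degree $c+d$, with finite cohomology.
The module $E_S$ is the directed union of the $N_S$, for $N$ finite with
$M\subseteq N\subseteq E$. Therefore $J\bl\to E_S$ factors through one of them.
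As $N_S\to E_S$ is injective, the composite $M_S\to J\bl\to N_S$ is the
inclusion.

Let $T\bl\in\D^b_{\fg}(R)\cap\D^{>c+d}(R)$. Then $\Hom(T_S\bl,J\bl)=0$. By flat
base change, the image of
\begin{equation}\label{eq:bounded-null}
 \Hom(T\bl,M)\longrightarrow\Hom(T\bl,N)
\end{equation}
vanishes after tensoring with $S$. This image is supported in $V$, and every
point of $V$ lifts to $\Spec S$. Hence \eqref{eq:bounded-null} is zero.

To allow unbounded sources, carry out the construction twice, obtaining
$M\subseteq N\subseteq N'$. Let $T\bl\in\D_{\fg}^{\geq c+d+2}(R)$ and use
\eqref{eq:milnor}. The first inclusion is zero on the right-hand term, so it
sends $\Hom(T\bl,M)$ into the $\varprojlim^1$ term for $N$. The second inclusion
is zero on that term. Thus $M\to N'$ is $n$-null for $n=c+d+2$, which does not
depend on $M$ or $E$.
\end{proof}

\begin{proposition}\label{prop:global-null}
Let $V\subseteq X$ be closed, and suppose that $V\cap U$ has a dualizing cover
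for every affine open $U$. There is an integer $n$ with the following property.
If $E$ is an injective sheaf supported in $V$ and $M\subseteq E$ is coherent,
then there is a coherent $N$ with $M\subseteq N\subseteq E$ such that $M\to N$
is $n$-null on $X$.
\end{proposition}
\begin{proof}
For each open $U$ we find an integer $n(U)$ for which the statement holds with
``null on $U$'' in place of ``null on $X$''. If $U$ is affine, apply
Lemma~\ref{lem:affine-null} to $M|_U\subseteq E|_U$. Then choose a coherent
$N\subseteq E$ which contains $M$ and whose restriction contains the module
obtained.

Suppose that $n(U_1)$, $n(U_2)$ and $n(U_1\cap U_2)$ exist. Choose
$M\subseteq N_1\subseteq N_2\subseteq N_3$ in $E$ so that the three inclusions
are null on $U_1$, on $U_2$ and on $U_1\cap U_2$, with these bounds. Set
\[
 n(U_1\cup U_2)=\max\{n(U_1),\,n(U_2),\,n(U_1\cap U_2)+1\}.
\]
Let $T\bl\in\D_{\coh}(U_1\cup U_2)$ have no cohomology below this degree. Any
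composite $T\bl\to M\to N_2$ vanishes on $U_1$ and on $U_2$. By \eqref{eq:mv} it
comes from $\Hom_{U_1\cap U_2}(T\bl[1],N_2)$, so $N_2\to N_3$ kills it.
Induction on the size of an affine cover now treats separated open sets, and
then all open sets.
\end{proof}

\begin{theorem}\label{thm:sufficient}
Let $W\subseteq X$ be specialization closed. Suppose that, for every affine open
$U$, each closed subset of $U$ contained in $W$ has a dualizing cover. Then
Condition~\ref{cond:E} holds, and $F_W^+$ is an equivalence.
\end{theorem}
\begin{proof}
Let $C\bl\in\D^{\geq0}_{\coh,W}(X)$. Put $M=H^0(C\bl)$ and $V=\Supp M$, and let
$E$ be the injective hull of $M$. Take $n$ as in
Proposition~\ref{prop:global-null}. There is a triangle
\[
 T\bl\xrightarrow{e}M\longrightarrow C\bl\longrightarrow T\bl[1],\qquad
 T\bl=(\tau_{\geq1}C\bl)[-1]\in\D^{\geq2}_{\coh}(X).
\]
Since $E$ is injective, $\Hom(\tau_{<n}T\bl,E)=0$. The complex $\tau_{<n}T\bl$
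is bounded, so its map to $M$ already vanishes in some coherent $N_1$ with
$M\subseteq N_1\subseteq E$. Consequently $T\bl\to M\to N_1$ factors through
$\tau_{\geq n}T\bl$.

The same $n$ applies to $N_1$. Choose an $n$-null inclusion
$N_1\subseteq N_2\subseteq E$. Then $M\to N_2$ kills $e$, so it extends to a
morphism $C\bl\to N_2$. This morphism is injective on $H^0$. The last assertion
is Corollary~\ref{cor:E}.
\end{proof}

\section{Extension classes over quotient domains}

\begin{definition}
Let $M$ be a coherent sheaf. A \emph{sequence over $M$} is a sequence $\eta$ of
classes $\eta_i\in\Ext^{n_i}(L_i,M)$, with $L_i$ coherent, $n_i\geq1$ and
$n_i\to\infty$. It is \emph{effaceable} if one monomorphism from $M$ to a
coherent sheaf kills every $\eta_i$.
\end{definition}

We identify $\eta$ with a morphism $T\bl\to M$ in $\D(X)$, where
$T\bl=\bigoplus_iL_i[-n_i]$. Note that $T\bl$ is a bounded-below complex of
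coherent sheaves. The following observation comes from the proof of
\cite[Theorem~8.3]{Zhu26}.

\begin{lemma}\label{lem:test}
If $\cone(\eta)$ is a direct summand of a complex of coherent sheaves, then
$\eta$ is effaceable.
\end{lemma}
\begin{proof}
Let $\cone(\eta)\to Q\bl$ be a split monomorphism, with $Q\bl$ termwise
coherent. Put $N=\coker(Q^{-1}\to Q^0)$. The composite
$M\to\cone(\eta)\to Q\bl\to N$ kills $\eta$. Each of its three factors is
injective on $H^0$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Suppose that \textup{(ii)} or \textup{(iii)} of Theorem~\ref{thm:A} holds. Let
$U=\Spec R$ be open in $X$ and let $\p\in W\cap U$. Then every sequence over the
$R$-module $R/\p$ is effaceable.
\end{lemma}
\begin{proof}
Let $Y\subseteq W$ be the reduced closure of $\p$ in $X$, and let $I\bl$ be an
injective resolution of $\cO_Y$ on $X$, supported in $Y$. A class
$\eta_i\in\Ext_R^{n_i}(L_i,R/\p)$ is represented by a map
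$L_i\to Z^{n_i}(I\bl)|_U$. Its image extends to a coherent subsheaf
$L_i'\subseteq Z^{n_i}(I\bl)$. This inclusion defines a class
$\eta_i'\in\Ext_X^{n_i}(L_i',\cO_Y)$, and $\eta_i$ is a pullback of
$\eta_i'|_U$. It is therefore enough to efface $\eta'$.

The source and target of $\eta'$ lie in $\D^+(\Coh_WX)$. If $F_W^+$ is full,
then $\cone(\eta')$ lies in its essential image. Under either hypothesis,
Lemma~\ref{lem:test} applies.
\end{proof}

We now have to pass from individual sequences to all classes of large degree.
The next result is due to Bass \cite{Bas71}; we include a proof.

\begin{lemma}\label{lem:bass}
Every descending chain $(\fa_\alpha)_{\alpha<\omega_1}$ of ideals of a
noetherian ring $R$ is eventually constant.
\end{lemma}
\begin{proof}
First consider an ascending chain $(V_\alpha)_{\alpha<\omega_1}$ of closed
subsets of $\Spec R$, and suppose that it is not eventually constant. The least
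height of a prime in $(\bigcup_\beta V_\beta)\setminus V_\alpha$ is a
nondecreasing function $\omega_1\to\mathbb N$. It therefore has a constant value
$h$ from some $\alpha_0$ on. Choose $\alpha_0<\alpha_1<\cdots$ and primes
$\p_i\in V_{\alpha_{i+1}}\setminus V_{\alpha_i}$ of height $h$. They are
infinitely many distinct minimal primes of $V_{\sup\alpha_i}$, which is absurd.

Hence, for each $\alpha$, the set $\Supp(\fa_\alpha/\fa_\beta)$ has a constant
value $V'_\alpha$ for large $\beta$. The closed sets $V'_\alpha$ decrease, so
they stabilize. Fix a prime $\p$. The images of the $\fa_\alpha$ in the
countably many artinian rings $R_\p/\p^rR_\p$ are all constant from some point
on. By Krull's intersection theorem, so are the ideals $(\fa_\alpha)_\p$. Thus
$\p\notin V'_\alpha$ for large $\alpha$, and the stable value is empty.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $\p\in\Spec R$ and $B=R/\p$. Suppose that every sequence over the $R$-module
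$B$ is effaceable. Then there are $0\ne s\in B$ and an integer $n$ such that
$s\Ext^i_B(L,B)=0$ for all $i\geq n$ and all finite $B$-modules $L$.
\end{proposition}
\begin{proof}
Let $E$ be the injective hull of $B$ over $R$. It is the union of the
finite-length $R_\p$-modules $(0:_E\p^j)$, $j\geq1$. Choose finite $R$-modules
$B\subseteq N_j\subseteq E$ with $(N_j)_\p=(0:_E\p^j)$, and write
$u_j:B\to N_j$ for the inclusions. Let $u:B\to N$ be any monomorphism of finite
modules. Extend $B\subseteq E$ along $u$ to a map $N\to E$. After multiplication
by some $t\notin\p$, this map lands in some $N_j$. Thus $tu_j$ factors
through $u$.

For a sequence $\eta$ over $B$, define ideals
\[
 \fa_j(\eta)=\{t\in R:t\,(u_j)_*\eta_i=0\text{ for all but finitely many }i\}.
\]
The hypothesis and the preceding paragraph give
\begin{equation}\label{eq:some-j}
 \text{for each $\eta$ there is $j$ with }\fa_j(\eta)\not\subseteq\p.
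\end{equation}
Countably many sequences $\eta^{(1)},\eta^{(2)},\dots$ can be merged: list, for
every $r$, the terms of $\eta^{(r)}$ of degree at least $r$. The result is a
sequence $\eta$ which contains almost all terms of each $\eta^{(r)}$. So
$\fa_j(\eta)\subseteq\fa_j(\eta^{(r)})$ for all $j$ and $r$.

For fixed $j$, every countable family of ideals of the form $\fa_j(\eta)$
therefore has a lower bound of the same form. There is a least such ideal
$\fa_j$, since otherwise transfinite recursion would contradict
Lemma~\ref{lem:bass}. Merging once more, we find one sequence $\eta$ with
$\fa_j(\eta)=\fa_j$ for all $j$. By \eqref{eq:some-j} there are $j$ and
$t\in\fa_j\setminus\p$. The monomorphism $v=tu_j:B\to N_j$ kills almost all
terms of \emph{every} sequence. Hence there is $n\geq1$ such that
\begin{equation}\label{eq:v-kills}
 v_*:\Ext_R^n(L,B)\longrightarrow\Ext^n_R(L,N_j)
 \quad\text{is zero for all finite $R$-modules }L.
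\end{equation}

It remains to change the base ring. Set
\[
 D\bl=\tau_{\leq n}\RHom_R(B,N_j)\in\D^b_{\fg}(B).
\]
By adjunction, $v$ gives a morphism $w:B\to D\bl$ in $\D(B)$ which is injective
on $H^0$. For a finite $B$-module $L$ we have
\[
 \Hom_{\D(B)}(L,D\bl[n])\cong\Hom_{\D(B)}(L,\RHom_R(B,N_j)[n])
 \cong\Ext_R^n(L,N_j).
\]
Under this identification, $w_*$ on $\Ext_B^n(L,B)$ is restriction of scalars
followed by $v_*$. It is zero by \eqref{eq:v-kills}.

Over the fraction field of $B$, the morphism $w$ has a left inverse. Because
$D\bl$ is bounded with finite cohomology, $\Hom_{\D(B)}(D\bl,B)$ commutes with
localization. Clearing a denominator gives $\rho:D\bl\to B$ such that $\rho w$
is multiplication by some $s\ne0$. Thus $s\Ext_B^n(L,B)=0$ for all finite $L$.
Passing to syzygies of $L$ gives the assertion in all degrees $i\geq n$.
\end{proof}

\begin{lemma}\label{lem:annihilator}
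Let $B$ be a domain and $0\neq s\in B$. Suppose that $s\Ext_B^i(L,B)=0$ for all
$i\geq n$ and all finite $L$. Then $B_s$ is Gorenstein of finite dimension, and
the generic formal fiber of every local ring of $B$ is Gorenstein.
\end{lemma}
\begin{proof}
Localization shows that $B_s$ has injective dimension less than $n$ over itself.
This gives the first assertion.

Let $(A,\m)$ be the completion of a local ring of $B$. We claim that
\[
 s^{e+1}\Ext_A^i(L,A)=0
 \qquad(i\geq n,\ L\text{ finite over }A,\ \dim L\leq e).
\]
A finite-length $A$-module is extended from a finite $B$-module, so the case
$e=0$ follows by flat base change. For $e>0$, put $L'=L/\Gamma_\m L$ and choose
$z\in\m$ acting injectively on $L'$. For each $r\geq1$ there is an injection
\[
 \Ext_A^i(L',A)/z^r\Ext_A^i(L',A)\hookrightarrow\Ext_A^{i+1}(L'/z^rL',A).
\]
By induction, $s^e$ kills the target. Krull's intersection theorem gives
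$s^e\Ext_A^i(L',A)=0$. The case $e=0$, applied to $\Gamma_\m L$, now proves the
claim.

Consequently $A_s$ has finite injective dimension over itself, so it is
Gorenstein. The generic formal fiber is a localization of $A_s$.
\end{proof}

\section{The comparison theorems and their consequences}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (i) implies (ii) and (iii). Each of these implies (iv), by
Lemma~\ref{lem:restrict} and Proposition~\ref{prop:uniform}.

\emph{(iv)$\Rightarrow$(v).} Let $x\in W$ have closure $Y$. Apply
Lemma~\ref{lem:annihilator} on the affine open sets of $X$ which meet $Y$. This
gives (G2), (G3), and a nonempty open subset $Y_0\subseteq Y$ of finite
dimension. The complement $Y\setminus Y_0$ is a finite union of closures of
points of $W$, so by noetherian induction we may assume that it has finite
dimension. A chain of specializations in $Y$ consists of a chain in $Y_0$
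followed by a chain in $Y\setminus Y_0$. This proves (G1).

\emph{(v)$\Rightarrow$(i).} Condition (G) passes to open subschemes. Apply
Lemma~\ref{lem:cover} and Theorem~\ref{thm:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (v). For each affine open $U\subseteq\Spec R$, the algebra
$\widehat R\otimes_R\cO(U)$ is a dualizing cover of every closed subset of $U$.
So (i) follows from Theorem~\ref{thm:sufficient}. Clearly (i) implies (ii),
(iii) and (iv). If all primes satisfy (G), then (G3) gives (v). By
Theorem~\ref{thm:A}, it remains only to show that all primes satisfy (G) when
$F^+$ is faithful.

Suppose not, and let $\p$ be maximal among the primes which fail (G). Then $\p$
is not the maximal ideal $\m$. Choose $z\in\m\setminus\p$ and put $B=R/\p$.
Every point of $V(\p+zR)$ satisfies (G), so Condition~\ref{cond:E} holds for
this subset.

Take finite modules $L_i$ and integers $n_i\geq1$ tending to infinity. Choose
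classes $\eta_i\in\Ext_R^{n_i}(L_i^{r_i},B)$ whose $r_i$ components generate the
finite module $\Ext_R^{n_i}(L_i,B)$. Let $\eta:T\bl\to B$ be the corresponding
morphism. In $\D^+(R\fmod)$ there is a triangle
\[
 B\xrightarrow{z}B\xrightarrow{\pi}B/zB\xrightarrow{\delta}B[1].
\]
By the last assertion of Corollary~\ref{cor:E}, $\pi\eta=F^+(\alpha)$ for some
$\alpha:T\bl\to B/zB$. Then $F^+(\delta\alpha)=0$, and faithfulness gives
$\delta\alpha=0$. Hence $\alpha=\pi\beta$ for a morphism $\beta:T\bl\to B$ in
$\D^+(R\fmod)$. It follows that
\[
 \eta-F^+(\beta)\in z\Hom(T\bl,B).
\]
By Nakayama's lemma, the components of $F^+(\beta)$ still generate each
$\Ext_R^{n_i}(L_i,B)$. The cone of $F^+(\beta)$ is a complex of finite modules.
So Lemma~\ref{lem:test} gives one monomorphism $B\to N$, with $N$ finite, which
kills all of these modules.

We have shown that every sequence over $B$ is effaceable.
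Proposition~\ref{prop:uniform} and Lemma~\ref{lem:annihilator} give (G2) and
(G3) at $\p$, and (G1) holds because $R$ is local. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:excellent}
Let $X$ be quasi-excellent of finite dimension, and let $W\subseteq X$ be
specialization closed. Then $F_W^+$ is an equivalence. Every
$C\bl\in\D^+_{\coh,W}(X)$ lies in a triangle
\[
 \bigoplus_{i\text{ even}}M_i[-i]\longrightarrow C\bl\longrightarrow
 \bigoplus_{i\text{ odd}}M_i[-i]\longrightarrow
\]
with $M_i\in\Coh_WX$ and $M_i=0$ for $i\ll0$.
\end{corollary}
\begin{proof}
The formal fibers of $X$ are regular, and every integral closed subscheme has a
nonempty regular open subset. So Theorem~\ref{thm:A} applies. Represent $C\bl$
by a bounded-below complex $Q\bl$ in $\Coh_WX$. As in \cite[Lemma~3.2]{Zhu26},
take the subcomplex formed by the maps $Q^i\to dQ^i$ for even $i$. It gives the
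triangle, with $M_i=\ker d^i$ for even $i$ and $M_i=\coker d^{i-1}$ for odd $i$.
\end{proof}

For these rings, a single extension thus replaces the induction on dimension in
\cite[Theorem~5.1]{Zhu26}. The corollary includes quasi-excellent local domains
which are not universally catenary. Such rings have no dualizing complex
\cite[Tag~0A80]{Stacks}.

\begin{example}\label{ex:three}
Each of the following domains fails exactly one of (G1), (G2), (G3) at its
generic point. In each case $F^+$ is neither full nor essentially surjective,
even up to direct summands.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Nagata's regular domain of infinite dimension
\cite[Example~7.7]{Zhu26} fails (G1).
\item Hochster's construction \cite{Hoc73}, applied to the singular point of
$\Spec k[t^3,t^4,t^5]$, gives a one-dimensional domain with infinitely many
maximal ideals. Its local rings at these ideals are essentially of finite type
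over fields and are not Gorenstein. It fails (G2), although $F^+$ is an
equivalence over each of its local rings.
\item By Lech's theorem \cite{Lec86}, $\mathbb C[[t,x,y]]/(x,y)^2$ is the
completion of a one-dimensional noetherian local domain; examples of this kind
go back to Ferrand--Raynaud \cite{FR70}. The generic formal fiber is
$\mathbb C((t))[x,y]/(x,y)^2$, so (G3) fails. By Theorem~\ref{thm:B}, $F^+$ is
not faithful over this ring either.
\end{enumerate}
\end{example}

\section{Faithfulness over self-injective algebras}\label{sec:artin}

Let $\Lambda$ be a self-injective Artin algebra. All modules named in this
section are finite. We call morphisms of $\D(\Lambda\fmod)$ \emph{small}. We use
two facts from \cite[Section~3, remarks~(c) and~(d)]{PS21}.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item $F$ is bijective on morphisms $A\bl\to C\bl$ if $A\bl$ is bounded above or
$C\bl$ is bounded below.
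\item If $F$ is not faithful, it kills a nonzero small morphism $A\bl\to C\bl$
with $A\bl\in\D^{\geq1}$ and $C\bl\in\D^{\leq-1}$.
\end{enumerate}
The quotient of $\D^b(\Lambda\fmod)$ by the perfect complexes is the stable
module category \cite{Ric89}. Write $\sHom$ for its morphisms. Given $m$, every
object of this quotient is isomorphic to $L[m]$ for some module $L$. We need two
more facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=*,start=3]
\item $\Hom(A\bl,C\bl)\to\sHom(A\bl,C\bl)$ is bijective for bounded complexes
$A\bl\in\D^{\geq m}$ and $C\bl\in\D^{<m}$.
\item A small morphism $A\bl\to C\bl$ with $A\bl\in\D^{\geq m}$ and
$C\bl\in\D^{\leq m}$ factors, by small morphisms, through $L[-m]$ for some
module $L$.
\end{enumerate}
For modules, $\Ext^i(L,L')\to\sHom(L,L'[i])$ is bijective when $i>0$ and
surjective when $i=0$. Truncation and the five lemma give (P3). For (P4), take
$A\bl$ to be zero below degree $m$, and replace $C\bl$ so that the morphism is a
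chain map. It then factors through $\sigma_{\geq m}C\bl\simeq Z^m(C\bl)[-m]$.

For stable morphisms $c,c'$ with target $L$, write $c\leq c'$ if $c$ factors
through $c'$. Taking images identifies the resulting poset $\mathcal P(L)$ with
the poset of finitely generated subfunctors of $\sHom(-,L)$. The next lemma
finds a countable gap in it.

\begin{lemma}\label{lem:gap}
If $\Lambda$ has infinite representation type, there are a module $L$ and
elements $a_1\leq a_2\leq\cdots\leq b_2\leq b_1$ of $\mathcal P(L)$ such that no
$c\in\mathcal P(L)$ satisfies $a_i\leq c\leq b_i$ for all $i$.
\end{lemma}
\begin{proof}
Take $L=\Lambda/\operatorname{rad}\Lambda$. Each element of $\mathcal P(L)$ is
represented by an epimorphism $L'\to L$. For epimorphisms, stable factorization
is the same as factorization in $\Lambda\fmod$. Let $\mathcal P_r$ consist of
the elements which have such a representative with $L'$ of length at most $r$.

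We claim that $\mathcal P_r$ has no infinite strictly monotone sequence. An
ascending sequence $c_i:L_i\to L$ gives a direct system over $L$. Its colimit
has length at most $r$, so the identity of the colimit factors through some
$L_j$. Then $c_i\leq c_j$ for all $i$. A descending sequence gives an inverse
system over $L$. Let $L_i'\subseteq L_i$ be the common image of $L_j\to L_i$ for
large $j$. The maps $L_{i+1}'\to L_i'$ are surjective, hence bijective for
$i\geq i_0$, say. For large $j$, the map $L_j\to L_{i_0}$ lands in
$L'_{i_0}\cong L_i'\subseteq L_i$. Thus $c_j\leq c_i$ for all $i\geq i_0$. This
proves the claim.

Call an interval $[a,b]$ \emph{long} if the functor $b/a$ has infinite length.
Every nonprojective indecomposable module has a nonzero stable map to $L$. A
functor of finite length vanishes on almost all indecomposables, so
$[0,1_L]$ is long. Simple functors on $\Lambda\fmod$ are finitely presented, and
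a nonzero finitely presented functor has a simple subfunctor and a simple
quotient \cite{AR74}. Hence every long interval $[a,b]$ contains a long interval
$[a',b']$ with $a<a'$ and $b'<b$.

Fix $r$ and a long interval. If an element of $\mathcal P_r$ lies strictly
between the endpoints, replace one endpoint by it so that the interval stays
long. By the claim, this process stops. Moving both endpoints inwards then gives
a long subinterval disjoint from $\mathcal P_r$. Doing this for
$r=1,2,\dots$ produces nested intervals $[a_r,b_r]$ with empty intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\Lambda$ has infinite representation type, and take $L$, $a_i$,
$b_i$ from Lemma~\ref{lem:gap}. By (P3), we may represent $a_i$ by a morphism
$M_i[-i]\to L$ in $\D^b(\Lambda\fmod)$, with $M_i$ a module. Likewise, represent
the stable map from $L$ to the cone of $b_j$ by $e_j:L\to N_j[j+1]$. Thus
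$c\leq b_j$ if and only if $e_jc$ is stably zero. Set
\[
 A\bl=\bigoplus_{i\geq1}M_i[-i],\qquad C\bl=\bigoplus_{j\geq1}N_j[j+1].
\]
In $\D(\Lambda)$, the first complex is a coproduct and the second is a product.
By (P1), the $a_i$ and $e_j$ define small morphisms $a:A\bl\to L$ and
$e:L\to C\bl$. Each $e_ja_i$ is stably zero, hence zero by (P3). Therefore
$F(ea)=0$.

Assume that $ea=0$. Then $a$ factors through the fiber of $e$, which lies in
$\D^{\leq0}$. By (P4), $a$ factors through a morphism $c:L'[-1]\to L$ with
$ec=0$. This gives $a_i\leq c\leq b_i$ for all $i$, a contradiction. So $F$ is
not faithful.

Now suppose that $\Lambda$ has finite representation type. By (P2), it is enough
to consider a small morphism $g:A\bl\to C\bl$ with $A\bl\in\D^{\geq1}$,
$C\bl\in\D^{\leq-1}$ and $F(g)=0$. Use (P4) to write $g=ea$, with $a:A\bl\to L$
and $e:L\to C\bl$. The restrictions $a_j:\tau_{\leq j}A\bl\to L$ form an
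ascending sequence in $\mathcal P(L)$. Since $\sHom(-,L)$ has finite length, the
sequence has a largest member $a_{j_0}$. Represent it by a morphism
$c:L'[-1]\to L$, with $L'$ a module. The cone of $c$ is a module $N$.

Each composite $\tau_{\leq j}A\bl\to L\to N$ is stably zero, hence zero by (P3).
The groups in the towers of \eqref{eq:milnor} have finite length over the center
of $\Lambda$, so the $\varprojlim^1$ term vanishes. Thus $A\bl\to L\to N$ is
zero in $\D(\Lambda)$, and by (P1) it is zero as a small morphism. We obtain
$a=ca'$ for a small morphism $a'$.

For each $j$, the composite
\[
 L'[-1]\xrightarrow{c}L\xrightarrow{e}C\bl\longrightarrow\tau_{\geq-j}C\bl
\]
is stably zero, because $c\leq a_{j_0}$ and $F(ea_{j_0})=0$. It is zero by (P3).
In $\D(\Lambda)$, the complex $C\bl$ is the homotopy limit of these truncations,
and the corresponding $\varprojlim^1$ term again vanishes. Hence $F(ec)=0$, and
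$ec=0$ by (P1). It follows that $g=eca'=0$.
\end{proof}

\end{document}
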